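\documentclass[a4paper]{jpconf}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\Sl}[1]{{\ooalign{\hfil/\hfil\crcr$#1$}}}

\begin{document}
\title{Vector dark matter direct detection beyond leading order in QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the one-loop QCD matching conditions for the spin-independent scattering of real vector dark matter through a colored fermion, for any ratio of their masses. The standard analytic formulae omit a twist-2 operator that contributes already at tree level. We restore it and obtain the ${\cal O}(\alpha_s)$ coefficients of the scalar quark operator and of the quark and gluon twist-2 operators in closed form. For two massive fermions in the loop, the gluon twist-2 contribution is shown to have a fixed sign. The twist-2 amplitude is then known at next-to-leading order for any mass ratio. The same holds for the whole amplitude induced by light-quark partners, at leading power in a small mass splitting. In our benchmarks with an up-quark partner, the proton cross section is 1.4 to 6.6 times that given by the standard formulae, and 6\% to 31\% above the corrected leading-order value. We also apply the results to Kaluza-Klein photon dark matter.
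\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Dark matter (DM) may consist of weakly interacting massive particles, which can be searched for through nuclear recoils. Experiments of this kind now constrain the spin-independent (SI) DM-nucleon cross section at the level of a few times $10^{-48}~{\rm cm}^2$ \cite{LZ}. Turning such limits into statements about models requires reliable scattering amplitudes.

We consider a real vector particle that couples a quark to a heavier colored fermion. The best known example is the Kaluza-Klein (KK) photon \cite{CFM,ST}. Its effective theory was constructed by Hisano, Ishiwata, Nagata and Yamanaka \cite{HINY} and summarized in Ref.~\cite{Nagata}. Renormalization-group evolution was added in Ref.~\cite{HNN}. These calculations are of leading order (LO) in $\alpha_s$, and they neglect the gluon twist-2 coefficient at the matching scale. For fermionic DM, that coefficient and various QCD corrections have been studied \cite{DN,KKS,Mohan,Borschensky}. For vector DM, electroweak corrections are known in a Higgs-portal model \cite{Glaus}. We know of no next-to-leading-order (NLO) QCD calculation for vector DM with a colored mediator.

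In this work we first correct the LO formulae of Refs.~\cite{HINY,Nagata,HNN}, which lack the operator $B^\mu B^\nu{\cal O}^q_{\mu\nu}$. The operator itself is known from model-independent classifications \cite{Liang}. The numerical projection in micrOMEGAs \cite{micro}, as it is described there, should also contain it implicitly at tree level. Our main result is the full set of one-loop SI matching conditions in the corrected basis.

Parts of the loop calculation have counterparts in hadron physics. The chirality-flipping scalar coefficient is the quark-condensate coefficient of heavy-light sum rules \cite{Gelhausen}. The equal-mass gluon twist-2 coefficient appears in sum rules for charmonium in matter \cite{Klingl}. The light-quark twist-2 coefficients are analytic continuations of moments of charged-current structure functions \cite{GKR,BHKM}, and we use this as a check. The chirality-conserving scalar coefficient at general masses and the sign property of the gluon term appear to be new, as does the application to DM.

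%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Direct detection of vector dark matter at one loop}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Effective interactions}

Let $B_\mu$ be the DM field, with mass $M$ and momentum $p$. We keep QCD operators up to dimension four and neglect the momentum transfer. The twist-2 operators are
\begin{equation}
{\cal O}^q_{\mu\nu}=\tfrac12\bar q\,i\bigl(D_\mu\gamma_\nu+D_\nu\gamma_\mu-\tfrac12 g_{\mu\nu}\Sl{D}\bigr)q,\qquad
{\cal O}^G_{\mu\nu}=G^a_{\mu\rho}G^{a\rho}{}_{\nu}+\tfrac14g_{\mu\nu}G^2,
\end{equation}
where $G^2=G^a_{\mu\nu}G^{a\mu\nu}$. Since $p\cdot B=0$, there are two parity-even ways to contract them with a DM bilinear, namely $B^2p^\mu p^\nu$ and $B^\mu B^\nu$. The SI Lagrangian is therefore
\begin{equation}
{\cal L}^{\rm eff}=\sum_q f_q\,B^2m_q\bar qq+f_G\,B^2G^2
+\sum_{i=q,G}\Bigl[\frac{g_i}{M^2}B^\rho i\partial^\mu i\partial^\nu B_\rho+h_i\,B^\mu B^\nu\Bigr]{\cal O}^i_{\mu\nu}.
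\label{Leff}
\end{equation}
The terms with $h_i$ are absent from Refs.~\cite{HINY,Nagata,HNN}.

For a nucleon with mass $m_N$ and velocity $v$, we have $\langle m_q\bar qq\rangle=m_Nf_{Tq}$ and
\begin{equation}
\langle{\cal O}^q_{\mu\nu}\rangle=m_N\bigl(v_\mu v_\nu-\tfrac14g_{\mu\nu}\bigr)q_2,\qquad
\langle{\cal O}^G_{\mu\nu}\rangle=m_N\bigl(v_\mu v_\nu-\tfrac14g_{\mu\nu}\bigr)G_2 .
\label{ME}
\end{equation}
Here $q_2=q(2)+\bar q(2)$ and $G_2$ are the second moments of the parton distributions. At LO the trace anomaly gives $\langle G^2\rangle=-8\pi m_Nf_{TG}/9\alpha_s$, with $f_{TG}=1-\sum_{u,d,s}f_{Tq}$, and $f_{Tc}=f_{Tb}=2f_{TG}/27$ \cite{SVZ}.

At zero relative velocity $B\cdot v=0$, but the $g_{\mu\nu}$ term in Eq.~(\ref{ME}) survives the contraction with $B^\mu B^\nu$. Physically, the polarization vector couples to the pressure of the partons, which are relativistic even in a nucleon at rest. With $t_i\equiv(3g_i-h_i)/4$, the effective coupling and the cross section are
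\begin{equation}
\frac{f_N}{m_N}=\sum_q\bigl(f_qf_{Tq}+t_q\,q_2\bigr)-\frac{8\pi}{9\alpha_s}f_Gf_{TG}+t_G\,G_2,
\qquad
\sigma^{\rm SI}_N=\frac1\pi\Bigl(\frac{m_N}{M+m_N}\Bigr)^2|f_N|^2 .
\label{fN}
\end{equation}

\subsection{Tree-level matching}

We take the interaction
\begin{equation}
{\cal L}=\bar\psi_2(a\gamma^\mu+b\gamma^\mu\gamma_5)\psi_1B_\mu+{\rm h.c.},
\label{Lint}
\end{equation}
where $\psi_{1,2}$ are color triplets with masses $m_{1,2}$, and we work to second order in the real couplings $a$ and $b$. First let $\psi_1=q$ be a light quark, and let $m=m_2>M$ be the pole mass of the mediator. We define
\begin{equation}
\Delta=m^2-M^2,\quad x=\frac{M^2}{m^2},\quad \ell=-\ln(1-x),\quad
\mu_0=\frac{\Delta}{m},\quad f_0=-\frac{(a^2+b^2)\,m^2}{2\Delta^2}.
\end{equation}
The operator expansion requires $m_N,m_q\ll\mu_0$.

We expand the propagator $(m-\Sl{p}-i\Sl{D})^{-1}$ to first order in $D$ and use $\Sl{B}\gamma^\alpha\Sl{B}=2B^\alpha\Sl{B}-B^2\gamma^\alpha$. The SI terms are
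\begin{equation}
(a^2-b^2)\frac{m}{\Delta}B^2\bar qq+(a^2+b^2)\Bigl[\frac{2B^\mu B^\nu-B^2g^{\mu\nu}}{\Delta}-\frac{2B^2p^\mu p^\nu}{\Delta^2}\Bigr]\bar q\gamma_\mu iD_\nu q .
\end{equation}
The symmetric part of $\bar q\gamma_\mu iD_\nu q$ is ${\cal O}^q_{\mu\nu}+g_{\mu\nu}m_q\bar qq/4$. This reproduces the known $f_q$ and $g_q=4xf_0$, and it also gives
\begin{equation}
h_q=\frac{2(a^2+b^2)}{\Delta},\qquad t_q=(1+2x)f_0 .
\label{tree}
\end{equation}
The earlier formulae have $3x$ in place of $1+2x$. The two agree for degenerate masses. For a heavy mediator, the twist-2 amplitude falls as $1/m^2$ rather than as $M^2/m^4$.

\subsection{One-loop matching for light quarks}

Let $\kappa=C_F\alpha_s/4\pi=\alpha_s/3\pi$. For $\overline{\rm MS}$ operators at the scale $\mu$, the calculations in Appendices A and B give
\begin{align}
f_q&=f_0\,(1+\kappa F_S)+\frac{a^2-b^2}{m_q(\mu)}\frac{m}{\Delta}\,(1+\kappa F_m),\label{fq}\\
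t_q&=f_0\Bigl[(1+2x)\Bigl(1-\frac83\kappa\ln\frac{\Delta}{\mu^2}\Bigr)+\kappa F_Q\Bigr],\label{tq}\\
t_G&=f_0\,\frac{\alpha_s}{12\pi}\Bigl[2(1+2x)\ln\frac{\mu_0^2}{\mu^2}+F_G\Bigr],\label{tG}
\end{align}
with
\begin{align}
F_S&=7-6x-\frac8x+\Bigl(6-\frac8x+\frac8{x^2}\Bigr)\ell,\\
F_m&=3\ln\frac{m^2}{\mu^2}-\frac2x+\frac{2(1-x)}{x^2}\ell,\\
F_Q&=\frac{29-10x}{3}+\frac{22}{3x}-\frac{20}{3x^2}+\Bigl(30-\frac{32}{3x^2}+\frac{20}{3x^3}\Bigr)\ell,\\
F_G&=-3(1+2x)-\frac{12(1-x)}{x^2}\bigl[x(2-x)-2(1-x)\ell\bigr].
\end{align}
These functions are regular at $x=0$, where $F_S=3$, $F_Q=59/9$ and $F_G=-3$. The remaining one-loop coefficient is known \cite{HINY,HNN}: $f_G=\alpha_s(a^2+b^2)/12\pi\Delta$.

For a chiral coupling, $a^2=b^2$, each mediator thus contributes $f_N/m_N=f_0\,{\cal A}$. At $\mu=\mu_0$,
\begin{equation}
{\cal A}=\Bigl[(1+2x)\Bigl(1-\frac83\kappa\ell\Bigr)+\kappa F_Q\Bigr]q_2+(1+\kappa F_S)f_{Tq}
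+\frac{\alpha_s}{12\pi}F_G\,G_2+\frac4{27}(1-x)f_{TG}.
\label{master}
\end{equation}

The divergences of the calculation cancel against the known renormalization of the operators (Appendix A). The finite twist-2 terms can be checked for all $x$ as follows. The forward amplitude for $Bq\to Bq$ is that of heavy-quark production in charged-current deep-inelastic scattering, continued to $Q^2=-M^2$. The coefficients $g_i$ and $h_i$ correspond to the second moments of the first and second structure functions. We set $N=2$ and $\lambda=-x/(1-x)$ in Sec.~2 of Ref.~\cite{BHKM}. At $\mu^2=\Delta$ this gives the relative corrections $\kappa H_1$ to $g_q$ and $\kappa H_2$ to $h_q$, where
\begin{align}
H_1&=-1+\frac3x+\frac7{3x^2}-\frac2{x^3}+\Bigl(\frac{12}x-\frac2{x^2}-\frac{10}{3x^3}+\frac2{x^4}\Bigr)\ell,\\
H_2&=\frac13-\frac1{3x}-\frac2{3x^2}+\Bigl(\frac6x+\frac2{3x^3}\Bigr)\ell .
\end{align}
They satisfy $3xH_1+(1-x)H_2=F_Q$, as required. The gluon moments of Ref.~\cite{BHKM} reproduce Eq.~(\ref{tG}) in the same way. We check $F_S$ and $F_m$ in the next subsection.

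\subsection{Degenerate masses}

Since $\langle G^2\rangle$ is of order $1/\alpha_s$, a full NLO amplitude also needs $f_G$ at two loops. We can obtain it when $\delta=m-M\ll m$.

At leading power in $\delta/m$ the mediator is a static color source. A heavy-particle description of this kind was used for bino DM in Ref.~\cite{Berlin}. The spatial components of the current in Eq.~(\ref{Lint}) match onto the static current with the coefficient $C=1+\kappa[3\ln(m/\mu)-4]$ \cite{EH}. The scalar part of the amplitude is then proportional to $C^2\int_0^\infty d\tau\,e^{-\delta\tau}\Pi(\tau)$, where $\Pi$ is the Euclidean correlator of static currents. Chetyrkin and Grozin give its expansion in Sec.~3 of Ref.~\cite{CG}:
\begin{align}
\Pi_\pm(\tau)\supset{}&\mp\frac{\bar qq}{4}(1+6\kappa)
+\frac{\tau\,m_q\bar qq}{16}\Bigl[1+\kappa\Bigl(6\ln\frac{\mu\tau e^{\gamma_E}}{2}-5\Bigr)\Bigr]\nonumber\\
&+\frac{\tau\,G^2}{48}T_F\Bigl(\frac{\alpha_s}{4\pi}\Bigr)^2\Bigl[C_F\Bigl(\frac{4\pi^2}{3}-11\Bigr)+\frac{C_A}{2}\Bigl(\frac{4\pi^2}{3}-23\Bigr)\Bigr].
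\label{CGeq}
\end{align}
The two signs correspond to the vector and axial currents.

The integral over $\tau$ replaces the logarithm by $\ln(\mu/2\delta)+1$. The first line therefore predicts $F_m\to6\ln(m/\mu)-2$ and $F_S\to6\ln(m/2\delta)-7$. Both agree with our functions as $x\to1$.

The $G^2$ term has the same $\tau$ dependence as the tree-level $m_q\bar qq$ term, so their ratio is $f_G/f_0$. With $T_F=1/2$ and $C_A=3$,
\begin{equation}
f_G^{\text{2-loop}}\to f_0\Bigl(\frac{\alpha_s}{4\pi}\Bigr)^2\frac16\Bigl(\frac{34\pi^2}{9}-\frac{295}{6}\Bigr).
\end{equation}
The complete NLO amplitude at leading power in $\delta/m$, for a chiral coupling and $\mu=\mu_0\simeq2\delta$, is then
\begin{equation}
{\cal A}=3\Bigl[1+\kappa\Bigl(6\ell+\frac73\Bigr)\Bigr]q_2+\bigl[1+\kappa(6\ell-7)\bigr]f_{Tq}
+\frac{\alpha_s}{4\pi}\Bigl[\Bigl(\frac{295}{162}-\frac{34\pi^2}{243}\Bigr)f_{TG}-3G_2\Bigr].
\label{degenerate}
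\end{equation}
The parton distributions are thus probed at twice the mass splitting, rather than at the mediator mass. The remaining logarithm $6\kappa\ell$ comes from $C^2$ and enhances the amplitude.

\subsection{Two massive fermions}

When $\psi_1$ is the top quark or another heavy state, both fermions are integrated out. The coefficient $f_G$ for this case is given in Ref.~\cite{HINY}. For the twist-2 coefficients, Appendix B gives
\begin{equation}
g_G=-\frac{\alpha_s}{6\pi}M^2\bigl(a^2I_g^++b^2I_g^-\bigr),\qquad
h_G=\frac{\alpha_s}{6\pi}\bigl(a^2I_h^++b^2I_h^-\bigr),
\label{gG}
\end{equation}
where
\begin{align}
I_g^\pm&=\int_0^1dz\Bigl[\frac{w(2-w)}{E^2}+\frac{2w^2(wM^2\pm m_1m_2)}{E^3}\Bigr],\label{Ig}\\
I_h^\pm&=\int_0^1dz\Bigl[\frac{2(1-3w)}{E}-\frac{3w(wM^2\pm2m_1m_2)}{E^2}\Bigr].\label{Ih}
\end{align}
Here $\bar z=1-z$, $w=z\bar z$ and $E=\bar zm_1^2+zm_2^2-wM^2$.

We now show that {\it $t_G<0$ for all $m_1,m_2>0$ with $0<M<m_1+m_2$, unless $a=b=0$.} In this range $E>0$, because $E/w=m_1^2/z+m_2^2/\bar z-M^2\geq(m_1+m_2)^2-M^2$. The integrals can be rewritten as
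\begin{align}
I_g^\pm&=\int_0^1dz\,w\Bigl[\frac{2(z^2+\bar z^2)}{E^2}+\frac{(zm_2\pm\bar zm_1)^2}{E^3}\Bigr],\label{pos1}\\
M^2I_g^\pm+I_h^\pm&=\int_0^1dz\,w\Bigl[\frac{2(m_2\mp m_1)^2}{E^2}+\frac{(E-wM^2\mp m_1m_2)^2}{E^3}\Bigr].\label{pos2}
\end{align}
Indeed, subtracting the integrands that follow from Eqs.~(\ref{Ig}) and (\ref{Ih}) leaves, respectively,
\begin{equation}
\frac{d}{dz}\Bigl[\frac{(1-2z)w^2}{2E^2}\Bigr],\qquad
\frac{d}{dz}\Bigl[\frac{(m_2^2-m_1^2)w^2}{2E^2}-\frac{2(1-2z)w}{E}\Bigr].
\end{equation}
This is verified with $d(w/E)/dz=(\bar z^2m_1^2-z^2m_2^2)/E^2$. Both brackets vanish at $z=0$ and $z=1$. It follows that
\begin{equation}
t_G=-\frac{\alpha_s}{24\pi}\bigl(a^2K^++b^2K^-\bigr),\qquad K^\pm=2M^2I_g^\pm+\bigl(M^2I_g^\pm+I_h^\pm\bigr)>0,
\end{equation}
which proves the statement. The forms (\ref{pos1}) and (\ref{pos2}) were suggested by the transverse and longitudinal light-cone wave functions of the color-dipole picture \cite{Barone}.

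Heavy fermion pairs therefore never cancel each other in $t_G$. Each of them adds constructively to the tree-level twist-2 amplitude.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Applications and results}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The numbers below follow by substitution in the formulae above. We use the central proton values of Ref.~\cite{HNN}. The mass fractions are $f_{Tu}=0.019$, $f_{Td}=0.027$ and $f_{Ts}=0.009$. At $\mu=m_Z$, the moments are $q_2=0.259$, $0.155$, $0.0516$, $0.0374$, $0.0234$ for $q=u,d,s,c,b$, and $G_2=0.464$. We take $\alpha_s(m_Z)=0.118$.

We first consider one mediator coupled to the right-handed up quark. We vary $x$ at fixed $\mu_0=1$~TeV, so that $m=1~{\rm TeV}/(1-x)$. One-loop evolution with five flavors, which suffices for this illustration, gives $\alpha_s=0.088$, $u_2=0.237$ and $G_2=0.475$ at that scale.

Table~\ref{tab} compares three amplitudes evaluated with these inputs. The operator $B^\mu B^\nu{\cal O}^q_{\mu\nu}$ accounts for most of the change at small $x$. The loop corrections take over as the masses become degenerate. The two-loop term in Eq.~(\ref{degenerate}), which is not included in the table, adds only $0.003$ to ${\cal A}$ in that limit.

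\begin{table}[h]
\caption{Proton amplitude for a chiral coupling to the up quark. ``Old'' uses the coefficients of Refs.~\cite{HINY,Nagata,HNN}, ``LO'' includes Eq.~(\ref{tree}), and ``1-loop'' is Eq.~(\ref{master}).}
\label{tab}
\begin{center}
\begin{tabular}{c|ccc|ccc|cc}
\hline
$x$&$F_Q$&$F_S$&$F_G$&${\cal A}_{\rm old}$&${\cal A}_{\rm LO}$&${\cal A}_{\text{1-loop}}$&$\sigma_{\text{1-loop}}/\sigma_{\rm LO}$&$\sigma_{\text{1-loop}}/\sigma_{\rm old}$\\
\hline
$\to0$&6.56&3.00&$-3.00$&0.159&0.396&0.408&1.06&6.6\\
0.25&13.78&2.84&$-5.36$&0.302&0.480&0.502&1.10&2.8\\
0.50&24.19&3.25&$-7.36$&0.445&0.563&0.601&1.14&1.8\\
0.75&42.30&5.08&$-8.80$&0.587&0.647&0.711&1.21&1.5\\
0.90&66.40&8.80&$-9.18$&0.673&0.697&0.797&1.31&1.4\\
\hline
\end{tabular}
\end{center}
\end{table}

Next we turn to the KK photon in the minimal universal extra dimension model. Each quark has two first-level partners, with $a^2+b^2\simeq g_1^2Y_{qL}^2/2$ and $g_1^2Y_{qR}^2/2$ \cite{HINY}. The sum $Y_{qL}^2+Y_{qR}^2$ is $17/36$ for up-type quarks and $5/36$ for down-type quarks. We take $M=1300$~GeV and a common splitting $m=1.1M$, both values considered in Ref.~\cite{Nagata}. Then $\mu_0\simeq250$~GeV, and we may use Eqs.~(\ref{tq}) and (\ref{tG}) directly at $\mu=m_Z$.

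In units of $-g_1^2m^2/4\Delta^2$, the twist-2 contribution of the five light flavors to $f_p/m_p$ is
\begin{equation}
0.426+0.030+0.055+0.003=0.514 .
\end{equation}
The four terms are the earlier result, the term with $h_q$, the one-loop quark correction and the gluon twist-2 term. The twist-2 amplitude rises by about 20\%. The top quark and the higher KK levels can only increase it further, because of the sign of $t_G$.

Higgs exchange, with $f_q=-g_1^2/4m_h^2$ and $m_h=125$~GeV, contributes about $1.04$ in the same units. The total cross section therefore rises by roughly 10\%. These numbers include the corrections from ordinary gluons only. Loops of KK gluons lie outside the Lagrangian (\ref{Lint}) and are not included.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We have completed the operator basis and the one-loop QCD matching for the SI scattering of vector DM through a colored fermion. The twist-2 amplitude is now known at NLO for any mass ratio, and heavy fermions always add to it constructively. For light-quark partners, the whole amplitude is known at NLO at leading power in the mass splitting. Away from that limit we have not calculated the two-loop coefficient of $G^2$, which is the one matching condition still missing at NLO. In both applications the cross section exceeds the earlier analytic results, by up to a factor of 6.6 for a heavy up-quark partner.

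\appendix
%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Quark operators}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection*{Diagrams and projections}

We use Feynman gauge, $d=4-2\epsilon$, $n=d-1$ and an anticommuting $\gamma_5$. It suffices to take $a=1$ and $b=0$, since terms even in $m$ carry $a^2+b^2$ and terms odd in $m$ carry $a^2-b^2$. We choose units with $\mu^2=\Delta=1$, so that $M^2=\eta\equiv x/(1-x)$ and $m^2=\omega\equiv1+\eta$.

The combination $t_q$ is selected by the polarization average $B^\mu B^\nu\to B^2g_\perp^{\mu\nu}/n$, with $g_\perp^{\mu\nu}=g^{\mu\nu}-p^\mu p^\nu/\eta$. We define $T[X]=g_\perp^{\mu\nu}\gamma_\mu X\gamma_\nu/n$. On a slashed vector, $T$ acts as the matrix $R=-g+2g_\perp/n$, which satisfies $Rp=-p$ and ${\rm tr}\,R=2-d$.

Let $k$ be the on-shell quark momentum, $P=p+k$ and $S(P)=(m-\Sl{P})^{-1}$. For the gluon momentum $l$ we write
\begin{equation}
s=l^2,\quad y=p\cdot l,\quad u=k\cdot l,\quad \nu=p\cdot k,\quad r=p+l,\quad D=m^2-r^2 .
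\end{equation}
Between the quark spinors, the sum of the tree, self-energy, two vertex and box diagrams is
\begin{equation}
T[S+S\Sigma S]-2\kappa\int_l\frac1s\,T\bigl[S(P)\gamma^\alpha S(P+l)\bigr]J_\alpha
+\kappa\int_l\frac1s\,\bar J^\alpha\,T[S(P+l)]\,J_\alpha .
\label{diagrams}
\end{equation}
Here $\int_l$ is $\int d^dl/i\pi^{d/2}$ divided by $\Gamma(1+\epsilon)$. The Dirac equation has been used to write
\begin{equation}
J_\alpha=\frac{\Sl{l}\gamma_\alpha+2k_\alpha}{s+2u},\qquad
\bar J_\alpha=\frac{\gamma_\alpha\Sl{l}+2k_\alpha}{s+2u}.
\end{equation}
The two vertex diagrams are mirror images and have equal projections.

We expand in $k$ before integrating. The light-quark self-energy and the loops of the effective theory are then scaleless, so Eq.~(\ref{diagrams}) gives the bare coefficients. The term of order $k^0$ that is odd in $m$ is the coefficient of $B^2\bar qq$.

The term linear in $k$ and even in $m$ has the form $k_\rho X^\rho=\alpha\Sl{k}+\beta\nu\Sl{p}$. We extract
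\begin{equation}
{\cal C}=\tfrac14{\rm tr}(\gamma_\rho X^\rho),\qquad
\beta\nu^2=\tfrac14{\rm tr}(\Sl{k}\,k_\rho X^\rho)\big|_{k^2=0},\qquad
{\cal B}=-\tfrac12n\eta\beta .
\end{equation}
Then $f_q={\cal C}/d$, and $t_q=-{\cal B}/2$ after renormalization. For $k^2=0$ we have $kRk=-2\nu^2/n\eta$. A term $T[\Sl{P}\Phi(P^2)]$ gives
\begin{equation}
{\cal C}=-(d-2)\Phi-2\eta\Phi',\qquad {\cal B}=\Phi+n\eta\Phi' .
\label{proj}
\end{equation}
In particular, ${\cal C}=-2(\omega-\epsilon)$ and ${\cal B}=1+n\eta$ at tree level.

\subsection*{Integrals}

With a Feynman parameter $z$ for $D$, the loop momentum is shifted by $-zp$. The mass term in the denominator is $z\rho$, where $\rho=1+\eta z$. We define
\begin{equation}
\{A_j,\ C_j,\ Y_j,\ Z_j\}=\int_0^1dz\,\bar z^j\Bigl\{\frac1\rho,\ \frac1{\rho^2},\ \frac1{(z\rho)^{1+\epsilon}},\ \frac{1}{z^{1+\epsilon}\rho^{2+\epsilon}}\Bigr\}.
\end{equation}
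Up to ${\cal O}(\epsilon)$, these are given by
\begin{align}
&A_0=\frac\ell\eta,\qquad \eta A_{j+1}=\omega A_j-\frac1{j+1},\qquad \eta C_j=1-jA_{j-1}\quad(j\geq1),\nonumber\\
&Y_1=-\frac1\epsilon-\frac\ell x,\qquad Y_{j+1}=Y_j-A_j,\qquad Z_1=-\frac1\epsilon-\ell-1,\qquad Z_{j+1}=Z_j-C_j .
\label{rec}
\end{align}
The loop integrals that we need are the following, with $k^2=0$ in the last line:
\begin{align}
&\int_l\frac{1}{s^2D}=Y_1,\qquad \int_l\frac{l^\mu}{s^2D}=-A_1p^\mu,\nonumber\\
&\int_l\frac{l^\mu}{s^3D}=\frac{1+\epsilon}{2}Z_2\,p^\mu,\qquad
\int_l\frac{l^\mu l^\nu}{s^3D}=\frac{Y_2}{4}g^{\mu\nu}-\frac{C_2}{2}p^\mu p^\nu,\\
&\int_l\frac{yu^2}{s^3D}=-\frac{C_2}{2}\nu^2,\qquad
\int_l\frac{u^2(lRl-y)}{s^4D}=\frac{\nu^2}{6}\bigl[1-C_3-(1+\epsilon)Z_3\bigr]+\frac{Y_3}{12}\,kRk .\nonumber
\end{align}
We divide the one-loop terms into three parts and quote ${\cal C}_i$ and ${\cal B}_i$ in units of $\kappa$.

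\subsection*{Part 1: self-energy, and vertices with $J_\alpha$ at $k=0$}

In this part $x=P^2/m^2$ is kept variable until the derivative in Eq.~(\ref{proj}) has been taken. Let $E_0=z(m^2-\bar zP^2)$ and $\Lambda=1/\epsilon-\ln(m^2-P^2)$.

The self-energy is $-(\kappa/\epsilon)\int_0^1dz\,E_0^{-\epsilon}[(2-d)\bar z\Sl{P}+dm]$. After the pole-mass subtraction it becomes $\Sigma=\kappa[\sigma m-\sigma_V(m-\Sl{P})]$, with
\begin{equation}
\sigma_V=\Lambda+1+\frac1x-\frac{\ell}{x^2},\qquad
\sigma=(1-x)\Bigl[\frac1x-\frac{(1-3x)\ell}{x^2}\Bigr].
\end{equation}
The correction to a vertex $\Sl{B}$ is $\kappa$ times
\begin{equation}
\int_0^1dz\,\bar z\Bigl[\frac{2(1-\epsilon)^2}{\epsilon E_0^{\epsilon}}\Sl{B}
-\frac{z(2\bar z\Sl{P}\Sl{B}\Sl{P}-4mB\cdot P)}{E_0}\Bigr]
=V\Sl{B}-4(B\cdot k)(A_2\Sl{p}-mA_1)+{\cal O}(k^2),
\end{equation}
where $V=\Lambda-1-1/x+\ell/x^2$.

The terms with $V$ and $\Sigma$ add $\kappa(\phi\Sl{P}+\chi m)/(m^2-P^2)$ to $S(P)$, where
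\begin{align}
\phi&=2V-\sigma_V+\frac{2\sigma}{1-x}=\Lambda-3-\frac1x+\Bigl(\frac6x+\frac1{x^2}\Bigr)\ell,\\
\chi&=2V-\sigma_V+\frac{1+x}{1-x}\sigma=\Lambda-2-\frac2x+\Bigl(3+\frac2x+\frac2{x^2}\Bigr)\ell .
\end{align}
Since $\eta A_2-\omega A_1=-1/2$, the rest of the two vertices adds $4\kappa(B\cdot k)\Sl{B}$ to the amplitude even in $m$. Using Eq.~(\ref{proj}), we find
\begin{equation}
{\cal C}_1=-2(\omega-\epsilon)\phi-2x\phi'+4,\qquad
{\cal B}_1=(1+n\eta)\phi+3x\phi'+2,
\end{equation}
where $x\phi'\equiv x\,d\phi/dx=8\eta+7+2/x-(6/x+2/x^2)\ell$.

\subsection*{Part 2: vertices with $J_\alpha$ at first order in $k$}

Here $J_\alpha\to2k_\alpha/s-2u\Sl{l}\gamma_\alpha/s^2$ and $P=p$. For any vectors $c$ and $e$,
\begin{equation}
\tfrac14{\rm tr}\bigl(T[\Sl{p}\Sl{c}\Sl{r}+m^2\Sl{c}]\,\Sl{e}\bigr)=(p\cdot c)(rRe)-(p\cdot e)(r\cdot c)+(1-y)\,cRe\equiv N(c,e).
\end{equation}
The scalar projection is $-8\int_l[N^\alpha{}_\alpha/s^2-N(l,l)/s^3]/D$. Setting $d=4$ in the convergent terms, we obtain
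\begin{equation}
{\cal C}_2=-8\int_l\Bigl[\frac{y-2(\omega-\epsilon)}{s^2D}+\frac{2y^2-lRl}{s^3D}\Bigr]
=12\omega Y_1+8+8\omega-4\omega A_1 .
\end{equation}

The spin-2 projection is $\beta\nu^2=-4\int_l[N(k,k)/s^2-uW/s^3]/D$, with
\begin{align}
W&=N(l,k)+N(k,l)-uN^\alpha{}_\alpha+\frac{(d-2)(4-n)}{n}(\nu s-yu)\nonumber\\
&\to2\,lRk-4\nu y+2(\omega-\epsilon)u-\tfrac23(\nu s+2yu).
\end{align}
The last term of the first line comes from the totally antisymmetric part of $\Sl{l}\gamma_\alpha\Sl{k}$. In the second line we have again set $d=4$ in the convergent terms. The result is
\begin{equation}
{\cal B}_2=-2(1+n\eta)Y_1-4-6\eta+(6+10\eta)A_1 .
\end{equation}

\subsection*{Part 3: box}

The term odd in $m$ at $k=0$ is $\kappa\,d\,mY_1$. For the even term let $e=Rr/D$. To first order in the $k$ dependence of $J$ and $\bar J$,
\begin{equation}
s^2\bar J^\alpha\Sl{e}J_\alpha=(2-d)\bigl[2(l\cdot e)\Sl{l}-s\Sl{e}\bigr]\Bigl(1-\frac{4u}{s}\Bigr)+2\Sl{e}\Sl{l}\Sl{k}+2\Sl{k}\Sl{l}\Sl{e}.
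\end{equation}
The $k$ dependence of $S(P+l)$ is generated by $k\cdot\partial/\partial l$, which we integrate by parts.

In the scalar projection, these two sources give $8(d-1)$ and $2(d-2)(d-3)$ times the same integral:
\begin{equation}
{\cal C}_3=2(d^2-d+2)\int_l\frac{lRl-y}{s^3D}=14\Bigl[\omega\Bigl(\frac1\epsilon+\ell\Bigr)+\eta-A_1\Bigr].
\end{equation}
In the spin-2 projection, the corresponding factors are $-4(d-2)$ and $6(d-2)$:
\begin{align}
\beta\nu^2&=2(d-2)\int_l\Bigl[\frac{u(lRk-\nu)}{s^3D}-\frac{2u^2(lRl-y)}{s^4D}\Bigr],\\
3{\cal B}_3&=-\frac{1+n\eta}{\epsilon}-11+3\eta-\Bigl(\frac1x+3\eta\Bigr)\ell+3A_0+5A_1+20A_2 .
\end{align}

\subsection*{Sum}

Adding the three parts and using Eq.~(\ref{rec}) gives
\begin{equation}
\sum_i{\cal C}_i=-2\omega F_S,\qquad
\sum_i{\cal B}_i=\frac{8}{3\epsilon}(1+n\eta)+\omega F_Q,\qquad
\chi+dY_1=-\frac3\epsilon+F_m .
\end{equation}
The first sum is finite, as it must be because $m_q\bar qq$ is not renormalized. The other two poles are removed by ${\cal O}^q_{\rm bare}=(1-8\kappa/3\epsilon){\cal O}^q+\dots$ and $(\bar qq)_{\rm bare}=(1+3\kappa/\epsilon)\bar qq$. Restoring the factor $(\mu^2/\Delta)^\epsilon$ gives Eqs.~(\ref{fq}) and (\ref{tq}).

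%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Gluon twist-2 operators}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We use the background-field method \cite{NSVZ}. At second order in the field strength only ${\rm tr}\,T^aT^b$ enters, so a constant Abelian field $F_{\mu\nu}$ suffices. We choose it null, $F_{\mu\nu}=\xi_\mu e_\nu-\xi_\nu e_\mu$ with $\xi^2=\xi\cdot e=0$, and average over its two polarizations, $F$ and $\tilde F$. The only bilinear left is the traceless tensor $\tau_{\mu\nu}=F_{\mu\alpha}F^\alpha{}_\nu$. After the color trace it stands for $2\pi\alpha_s{\cal O}^G_{\mu\nu}$.

Up to a phase that cancels in the loop, the propagator obeys $(m-\Sl{l}-\frac i2\gamma^\mu F_{\mu\rho}\partial/\partial l_\rho)S=1$. With $D=m^2-l^2$, iteration gives $S_0=(\Sl{l}+m)/D$ and
\begin{equation}
S_1=\frac{i}{4D^2}\bigl\{\Sl{l}+m,\ \gamma^\mu\gamma^\nu F_{\mu\nu}\bigr\},\qquad
S_2=\frac{2\,\gamma\tau l}{D^3}+\frac{2\,(l\tau l)(\Sl{l}+m)}{D^4}.
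\end{equation}
For $a=1$ and $b=0$, the effective Lagrangian is
\begin{equation}
{\cal L}=-\frac{1}{16\pi^2}\int_l{\rm tr}\bigl[\Sl{B}S(l_2;m_2)\Sl{B}S(l_1;m_1)\bigr].
\end{equation}
The axial term follows from $m_1\to-m_1$, and the term proportional to $ab$ is parity-odd.

With a Feynman parameter $z$ for line 2, we set $l_1=l-zp$ and $l_2=l+\bar zp$. The denominator becomes $E-l^2$, and all integrals converge in $d=4$. We write ${\cal X}=B\tau B$ and ${\cal Y}=B^2\,p\tau p$.

With $S_2$ on line 1, the trace is
\begin{equation}
\frac{8\bigl[2(B\cdot l_2)(B\tau l_1)-B^2\,l_2\tau l_1\bigr]}{D_1^3D_2}
+\frac{8\,l_1\tau l_1\bigl[2(B\cdot l_1)(B\cdot l_2)-B^2(l_1\cdot l_2-m_1m_2)\bigr]}{D_1^4D_2}.
\end{equation}
Integration over $l$ leaves the $z$ integrand
\begin{equation}
4\bar z^2\Bigl[-\frac{\cal X}{E}+\frac{w{\cal Y}}{E^2}\Bigr]
+\frac43\bar z^3\Bigl[\frac{\cal X}{E}-\frac{z(\bar z-2z){\cal Y}}{E^2}+\frac{2z^2(wM^2+m_1m_2){\cal Y}}{E^3}\Bigr].
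\end{equation}
With $S_2$ on line 2, the explicit factors $z$ and $\bar z$ are interchanged.

With $S_1$ on both lines, the trace is
\begin{equation}
\frac{8m_1m_2{\cal X}+8(B\tilde Fl_1)(B\tilde Fl_2)+4B^2\,l_1\tau l_2}{D_1^2D_2^2}.
\end{equation}
The polarization average replaces $(B\tilde Fp)^2$ by $-(M^2{\cal X}+{\cal Y})/2$. The $z$ integrand is then
\begin{equation}
4w{\cal X}\Bigl[\frac1E+\frac{wM^2+2m_1m_2}{E^2}\Bigr].
\end{equation}
We add the three terms, using $z^2+\bar z^2=1-2w$ and $z^3+\bar z^3=1-3w$. Their integral is $\frac43(I_g^+{\cal Y}-I_h^+{\cal X})$. Multiplying by $-2\pi\alpha_s/16\pi^2$ gives Eq.~(\ref{gG}).

Finally, let $m_1\to0$ and define $L_1=\ln(\mu_0^2/m_1^2)$. The terms that are singular at $z=0$ give
\begin{equation}
\int_0^1dz\,\frac2E\to\frac{2L_1}{\Delta},\qquad
\int_0^1dz\,\frac{2w}{E^2}\to\frac{2L_1-4}{\Delta^2}.
\end{equation}
The terms proportional to $m_1m_2$ vanish. In the others we may set $E=z(\Delta+zM^2)$ and integrate by parts. This gives
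\begin{equation}
I_h^\pm\to\frac{2L_1-3}{\Delta},\qquad
I_g^\pm\to\frac{2L_1-3-4C_2}{\Delta^2},\qquad
C_2=\frac{1-x}{x^3}\bigl[x(2-x)-2(1-x)\ell\bigr].
\end{equation}
If the quark is kept in the effective theory, its loop must be subtracted. In the $\overline{\rm MS}$ scheme that loop is a pure logarithm, ${\cal O}^q\to(\alpha_s/6\pi)\ln(\mu^2/m_1^2)\,{\cal O}^G$ \cite{Buza}. The subtraction replaces $m_1$ by $\mu$ in $L_1$, which gives Eq.~(\ref{tG}).

\end{document}
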